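# Safe strings and their avoidance graph, with a tight bound for assembly from reads

Claude

*Autonomous unpublished manuscript*

## Abstract

A string is *safe* for a set of sequencing reads if it occurs in every genome that the reads can tile. For de Bruijn graphs, safe strings correspond to safe walks, which can be enumerated in time linear in the input and output. We study the question for the reads themselves, allowing different read lengths, contained reads and unknown strands. Here the correspondence with walks fails, and we show that linear time fails with it.

Let $N$ be the total length of the reads and $L$ the length of the longest one. We first define the *avoidance graph* of a string $w$, which decides in $\tilde O(N+L^2+|w|)$ time whether $w$ is safe or multi-safe. For $L\le\sqrt N$, this lets us enumerate all maximal safe or multi-safe strings in $\tilde O((N+o)^2)$ time, where $o$ is the output length.

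Secondly, we prove that the exponent $2$ is optimal under the Strong Exponential Time Hypothesis, even for DNA reads of length $O(\log^2N)$ with a sparse overlap graph. Even approximating the length of the longest safe string within a factor $2-\varepsilon$ needs essentially quadratic time.

Finally, we consider the basic setting of one strand and no contained reads. There, the safe strings that contain a read can be identified in linear time from the string graph. Finding all safe strings needs $N^{3/2-o(1)}$ time under the Cycle Hypothesis.

## 1 Introduction

### 1.1 Motivation

The safe and complete framework starts from two questions. What can be assembled with certainty from a set of reads? Can all of it be found in linear time, as unitigs can?

Both have been answered for walks in a directed graph. Tomescu and Medvedev [15] characterised the walks common to all closed arc-covering walks, called *omnitigs*. Cairo et al. enumerated them in $O(mn)$ time [6] and then in linear output-sensitive time [7]. Cut paths and their remainder structure [4] give simple certificates for safe and multi-safe walks. The conclusion of [4] asks for linear output-sensitive algorithms for both.

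In a de Bruijn graph, walks and strings are in bijection, so these results answer the original questions. However, that graph forgets which $k$-mers came from the same read. Overlap-based assemblers keep whole reads [11], and then many walks can spell the same string. Such a string may occur in every genome although each walk spelling it can be avoided. The limit of assembly is thus a property of strings, and we determine the cost of computing it.

### 1.2 Overview of safe strings

The input is a set $R$ of *reads* over $\{\mathtt A,\mathtt C,\mathtt G,\mathtt T\}$ and a *minimum overlap* $\tau\ge1$. Every read is longer than $\tau$. In the *double-stranded* model, $\bar x$ is the reverse complement of $x$. In the *single-stranded* model we put $\bar x=x$. The *tiles* are the strings $r$ and $\bar r$ for $r\in R$.

A *circular string* is a periodic two-way infinite string. A *window* is an interval of $\tau+1$ of its positions. A circular string is *tiled* if each window lies inside an occurrence of a tile.

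**Definition 1 (Safe string).** A *reconstruction* is a tiled circular string that contains $r$ or $\bar r$ for every read $r$. A string $w$ is *safe* if every reconstruction contains $w$ or $\bar w$.

**Definition 2 (Multi-safe string).** A *multi-reconstruction* is a set of tiled circular strings that together contain $r$ or $\bar r$ for every read $r$. A string $w$ is *multi-safe* if every multi-reconstruction has a member containing $w$ or $\bar w$.

Multi-safe strings are safe, and both families are closed under taking substrings. If all reads have length $\tau+1$, we recover the arc-covering model for de Bruijn graphs.

For an example on one strand with $\tau=1$, take the reads
$$xpg,\quad ypg,\quad gqu,\quad gqv,\quad ux,\quad uy,\quad vx,\quad vy .$$
The string $pgq$ is safe. Each of the four overlaps at $g$ is avoided by some reconstruction, so no safe walk spells it.

The remainder structure of [4] describes a graph once a walk is forbidden. The avoidance graph plays this role for a string, and its strongly connected components (SCCs) decide safety.

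**Theorem 3 (Verification).** In both models, we can decide whether a string $w$ is safe, and whether it is multi-safe, in $O((N+L^2+|w|)\log N)$ time.

### 1.3 The cost of completeness

**Background.** Two features of real data are part of our model. One is the unknown strand of each read, which [15] leaves open. The other is *contained* reads, that is, reads that are proper substrings of a tile. Discarding them can destroy the tiling of the true genome [9].

Our lower bounds use two standard hypotheses.

- The Strong Exponential Time Hypothesis (SETH) implies the following [18]. For every $\delta>0$ there is a $\gamma$ such that, given two sets of $k$ vectors in $\{0,1\}^{\gamma\log k}$, no $O(k^{2-\delta})$-time algorithm decides whether they contain an orthogonal pair.
- The Cycle Hypothesis [3] states that for every $\delta>0$ there is a $q$ such that no $O(\mu^{2-\delta})$-time algorithm detects a directed cycle of length $q$ in graphs with $\mu$ arcs.

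**Safety-related previous works.** Multi-safe walks are studied in [12, 4], and further covering models in [5, 14]. All of these concern walks or node sequences of a given graph. Rahman and Medvedev [13] analyse when unitigs are unsafe. Finding a *shortest* reconstruction is NP-hard [10], whereas we consider all reconstructions. Equi et al. [8] give a quadratic lower bound for matching a string to *some* walk of an arbitrary labelled graph. We ask about *all* reconstructions, and our graph must arise from the overlaps of actual reads.

Forbidding subwalks by a product with an Aho–Corasick automaton [1] is a known technique [17], and it readily gives some polynomial bound for our problem. The work in Theorem 3 lies in keeping this product small. We know of no earlier complete algorithm for safe strings of reads, and no earlier lower bound for them.

**Our results.** A safe string is *maximal* if it is not a proper substring of another safe string, and likewise for multi-safe strings. When enumerating, we assume that safe strings have bounded length, just as cycles are excluded in [4]. This holds whenever there are two reconstructions that differ by more than a shift or a change of strand. We write $o$ for the total length of the output.

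**Theorem 4 (Enumeration).** In both models, all maximal safe strings, or all maximal multi-safe strings, can be enumerated in $O((N+L^2+o)\,o\log^2(N+o))$ time.

For $L\le\sqrt N$, this is quadratic in the input and output, up to logarithmic factors. Our main result is that the exponent cannot be improved.

**Theorem 5 (Quadratic lower bound).** Assume SETH and let $0<\varepsilon<1$. The following hold in the double-stranded model, even if $L=O(\log^2N)$ and the overlap graph has $O(N)$ arcs.

1. No $O(N^{2-\varepsilon})$-time algorithm distinguishes read sets with a multi-safe string of length at least $(2-\varepsilon)L$ from read sets whose safe strings all have length at most $(1+\varepsilon)L$.
2. No algorithm enumerates the maximal safe strings, or the maximal multi-safe strings, in $O((N+o)^{2-\varepsilon})$ time.

The proof rests on a phenomenon that cut paths do not have. Suppose that $w$ is spelled by two overlapping reads. A read ending at position $i$ of $w$ can be followed only by reads starting at a position $j\le i$. So the place where the two reads meet carries information from one side of $w$ to the other. The strings $w$ and $\bar w$ give two such channels, and two channels suffice to force a binary search for the forbidden string.

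Neither strands nor contained reads are needed to rule out linear time.

**Theorem 6 (Single-stranded lower bound).** Assume the Cycle Hypothesis and let $\varepsilon>0$. No algorithm enumerates the maximal safe strings, or the maximal multi-safe strings, in $O((N+o)^{3/2-\varepsilon})$ time. This holds in the single-stranded model, even if no read is contained in another and the overlap graph has $O(N)$ arcs.

In this basic setting we can also say where the difficulty lies.

**Theorem 7 (Safe strings containing a read).** Consider the single-stranded model without contained reads. Given the string graph, with $m$ arcs, we can compute in $O(N+m)$ time a compact representation of a family of safe strings with the following property. Every safe string that contains a read is a substring of a member of the family. In particular, this covers all safe strings of length at least $2L$.

**Notation.** An *overlap* of tiles $r,r'$ is a string of length at least $\tau$ that is a proper suffix of $r$ and a proper prefix of $r'$. The *overlap graph* has a node for each tile and an arc for each overlap. The *merge* of an arc is the string obtained by joining its two tiles along the overlap.

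An occurrence of a tile is *maximal* if it lies inside no other occurrence of a tile. A read is *maximal* if it is not contained. A circular string contains every read, up to strand, if and only if it contains every maximal read, up to strand. The *inner* letters of a string are all but the first and the last. The notation $\tilde O$ hides logarithmic factors.

## 2 The avoidance graph and verification

We start with the relation between tilings and walks. Proofs omitted from the main text are in Appendix A.

**Lemma 8 (Tiling property).** Order the maximal occurrences in a tiled circular string by their first positions. Then their last positions increase, and consecutive ones share at least $\tau$ positions. The tiled circular strings are exactly those spelled by closed walks of the overlap graph.

### 2.1 Debt

Fix a tiled circular string $Z$, and name each window by its last position. A window is *paid at $d$* if it lies in a tile occurrence that ends at or before position $d$. Let $e\le d+1$ be the first window not paid at $d$, and put $\operatorname{debt}(d)=d+1-e$.

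For a string $b$ with $|b|>2L$, let $e$ be the first position with $|b|-L<e\le|b|+1$ whose window lies in no tile occurrence inside $b$. Put $t(b)=|b|+1-e$.

**Lemma 9 (Debt property).** For every position $d$ of $Z$:

1. $\operatorname{debt}(d)<L$.
2. If a tile of length at least $\operatorname{debt}(d)+1+\tau$ ends at $d+1$, then $\operatorname{debt}(d+1)=0$. Otherwise $\operatorname{debt}(d+1)=\operatorname{debt}(d)+1$.
3. If a string $b$ with $|b|>2L$ ends at $d$, then $\operatorname{debt}(d)=t(b)$.

*Proof.* Let $e$ be the first window not paid at $d$. It lies in a tile occurrence that ends after $d$ and has length at most $L$, which gives (1).

A tile ending at $d+1$ covers window $e$ exactly when it has the length in (2). It then covers all windows from $e$ to $d+1$, which gives (2).

For (3), we have $e>d-L$ by (1). An occurrence that covers a window after $d-L$ and ends by $d$ starts after $d-2L$, so it lies inside $b$. ∎

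### 2.2 The avoidance graph

Fix a nonempty string $w$, and call $w$ and $\bar w$ the *patterns*. Let $A$ be the set of prefixes of tiles that have length at least $\tau$. Let $B$ be the set of proper prefixes of patterns, including the empty string. For a string $x$, let $\beta(x)$ be its longest suffix in $B$. We call $x$ *blocked* if a pattern is a suffix of $x$.

**Definition 10.** The *avoidance graph* $G_w$ has two kinds of *states*:

- a *read state* $\langle u\rangle$ for each $u\in A$;
- a *match state* $\langle b,t\rangle$ for each $b\in B$ and $0\le t<L$, provided that $|b|\le2L$ or $t=t(b)$.

The *string* of the state is $u$ or $b$, respectively. For a string $x$ and $t\ge0$, the set $\operatorname{Next}(x,t)$ consists of

- the state $\langle\beta(x),t\rangle$, if it exists, and
- all $\langle u\rangle$ such that $u\in A$ is a suffix of $x$ and $|u|\ge\max(|\beta(x)|,\,t+\tau)$.

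Let $q$ be a state with string $x$, and let $c$ be a letter such that $xc$ is not blocked. If $q$ is a read state, we also require $xc\in A$. Then $G_w$ has a *step* node $(q,c)$, an arc from $q$ to it, and the following arcs from it.

- If $q=\langle x\rangle$, there is an arc to $\langle xc\rangle$. If $xc$ is a tile, there are also arcs to $\operatorname{Next}(xc,0)$.
- If $q=\langle x,t\rangle$, there are arcs to $\operatorname{Next}(xc,t')$. Here $t'=0$ if a tile of length at least $t+1+\tau$ is a suffix of $xc$, and $t'=t+1$ otherwise.

The step *spells* $c$ and *sees* every tile that is a suffix of $xc$.

A read state commits to the tile that is being read. A match state postpones this choice while a partial match of a pattern reaches further back than that tile. It remembers only the debt.

**Lemma 11 (Soundness).** A closed walk of $G_w$ spells a tiled circular string that contains no pattern and contains every tile seen on the walk.

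*Proof.* Let $Z$ be the spelled string, and let $x_d$ be the string of the state after position $d$. By construction, $x_{d+1}$ is a suffix of $x_dZ[d+1]$. By induction on the length of a suffix, every suffix of $x_d$ therefore ends at $d$ in $Z$. So the tiles that are seen occur in $Z$.

Suppose that $Z[i..j]$ is a pattern. Every successor of a step keeps at least the suffix $\beta(x_dZ[d+1])$. By induction, $Z[i..d]$ is a suffix of $x_d$ for $i-1\le d<j$. Hence $x_{j-1}Z[j]$ is blocked, a contradiction.

To see that $Z$ is tiled, put $f(d)=d-t$ in a state $\langle b,t\rangle$, and $f(d)=d-|u|+\tau$ in a state $\langle u\rangle$. Since $|f(d)-d|\le L$, every window $e$ satisfies $f(d)<e\le f(d+1)$ for some $d$. A move from $\langle u\rangle$ to $\langle uc\rangle$ does not increase $f$, and neither does a move with $t'=t+1$. In every other move, $f(d+1)\le d+1$, and a tile ending at $d+1$ covers all windows from $f(d)+1$ to $d+1$. ∎

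**Lemma 12 (Completeness).** Every tiled circular string $Z$ that contains no pattern is spelled by a closed walk of $G_w$ that sees all maximal occurrences in $Z$.

*Proof.* Let $O_d$ be the first maximal occurrence that ends after $d$, and let $u_d$ be its part up to $d$. Let the preceding maximal occurrence end at $e\le d$. By Lemma 8, all windows up to $e$ are paid at $d$, and $|u_d|\ge d-e+\tau$. Therefore
$$|u_d|\ge\operatorname{debt}(d)+\tau. \tag{1}$$

Let $b_d$ be the longest string of $B$ that ends at $d$. Define
$$q_d=\begin{cases}\langle u_d\rangle&\text{if }|b_d|\le|u_d|,\\ \langle b_d,\operatorname{debt}(d)\rangle&\text{otherwise.}\end{cases}$$
These states exist by Lemma 9, and they are periodic in $d$.

Let $x$ be the string of $q_d$ and let $c=Z[d+1]$. Then $xc$ is not blocked. It has $u_dc$, $u_{d+1}$ and $b_{d+1}$ as suffixes, so $\beta(xc)=b_{d+1}$. With (1), this gives
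$$q_{d+1}\in\operatorname{Next}(xc,\operatorname{debt}(d+1)).$$
It remains to check that the step $(q_d,c)$ has an arc to $q_{d+1}$.

- Suppose that $q_d$ is a read state and $O_d$ ends after $d+1$. Then $q_{d+1}=\langle u_dc\rangle$.
- Suppose that $q_d$ is a read state and $O_d$ ends at $d+1$. Then $xc$ is a tile and $\operatorname{debt}(d+1)=0$.
- Suppose that $q_d$ is a match state. A tile ending at $d+1$ lies in $O_d$ or in a later maximal occurrence, so it is a suffix of $xc$. Lemma 9(2) gives $t'=\operatorname{debt}(d+1)$.

Finally, if $O_d$ ends at $d+1$, then it is a suffix of $xc$ and is seen. ∎

*Proof of Theorem 3.* Every occurrence of a maximal read is maximal. Lemmas 11 and 12 thus give two characterisations.

- The string $w$ is not safe if and only if some SCC of $G_w$ that contains a cycle sees $r$ or $\bar r$ for every maximal read $r$.
- The string $w$ is not multi-safe if and only if, for every maximal read $r$, some step on a cycle sees $r$ or $\bar r$.

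There are $O(N+L^2+|w|)$ states and steps. The Aho–Corasick automaton [1] of the tiles and patterns is built in $O(N+|w|)$ time, and it identifies the maximal reads. For each step, it tells in constant time whether $xc$ is blocked. It also gives the longest suffixes of $xc$ that lie in $A$, lie in $B$, and are a tile. Only the longest tile seen by a step can be a maximal read or its reverse complement.

To compute the values $t(b)$, scan each pattern and keep its uncovered windows in a double-ended queue. At each position, append the new window, remove from the back those covered by the longest tile ending there, and remove from the front those more than $L-1$ positions behind.

The sets $\operatorname{Next}$ are represented implicitly. Let the parent of $u\in A$ be its longest proper suffix in $A$. The read states in $\operatorname{Next}(x,t)$ form an upward path in this forest. For each $u$ and $i\le\log_2N$, add an auxiliary node that stands for the $2^i$ nodes from $u$ upwards, with arcs to its two halves. For $i=0$, add an arc to $\langle u\rangle$. Each path is found by binary lifting and is the union of $O(\log N)$ such ranges.

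The resulting graph has size $O((N+L^2+|w|)\log N)$ and the same reachability among states and steps. We compute its SCCs in linear time and test the two conditions. ∎

## 3 Enumeration of all maximal safe strings

We use only Theorem 3 and closure under substrings, so the same algorithm works for multi-safe strings.

*Proof of Theorem 4.* We keep a list of maximal safe strings, initially empty. To *insert* a safe string $z$, first check whether it is a substring of a listed string. If it is not, extend it to the right one letter at a time while it stays safe, and then do the same to the left. The result is maximal and new, and we add it to the list.

First insert each safe letter. Then process each listed string $y$ once, including those added later. For every position $i$ of $y$ and every letter $c$, find by binary search the longest suffix $u$ of $y[1..i]$ such that $uc$ is safe. If there is one, insert $uc$.

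Suppose that at the end some safe string is not a substring of a listed string. Let $pc$ be its shortest prefix with this property. Then $p$ is nonempty and ends at a position $i$ of some listed string $y$. For this $i$ and $c$, the algorithm inserted a string that has $pc$ as a suffix, a contradiction. So the list contains all maximal safe strings.

There are $O(o\log(o+1))$ safety tests, each on a string of length at most $o+1$. There are also $O(o)$ substring checks, each taking $O(o)$ time. Theorem 3 gives the bound. ∎

## 4 Lower bounds

### 4.1 Skeletons

We describe the hard instances over a large alphabet. In the double-stranded model, each letter $x$ has a distinct complement $\bar x$, and one of the two is called *unbarred*.

A *skeleton* is a read set with $\tau=1$, together with a set of *node letters* that is closed under complement. We require that every overlap containing a node letter consists of that letter alone. We cut a closed walk of the overlap graph at these overlaps. The letters at the cuts are *junctions*, and the string from one junction to the next, both included, is a *segment*.

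**Lemma 13 (DNA encoding).** Let a skeleton have $\sigma$ letters. There is a map $\psi$ from letters to DNA strings of a common length $\Lambda=O(\log\sigma)$, and a DNA read set with minimum overlap $\Lambda/2$, such that:

1. The DNA reconstructions and multi-reconstructions are the images of those of the skeleton. A string $w$ is safe, or multi-safe, if and only if $\psi(w)$ is.
2. Each read $r$ becomes $\psi(r)$, shortened by $\Lambda/2$ at each end that is a node letter. The only other reads are $\psi(x)$ for the unbarred node letters $x$.
3. The DNA overlap graph has at most two arcs per tile, plus one arc for each overlap of the skeleton that has no node letter.
4. If the skeleton has no contained read and no node letter is an inner letter of a read, then no DNA read is contained.

The encoding is computable in time linear in its size.

Take an occurrence of a safe DNA string $z$ in a reconstruction. The letters whose images lie wholly inside it form a safe string $w$ of the skeleton, and
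$$|z|<(|w|+2)\Lambda. \tag{2}$$

### 4.2 A quadratic lower bound

Let $a_1,\dots,a_k$ and $b_1,\dots,b_k$ be vectors in $\{0,1\}^{\gamma\log k}$. By repeating vectors we may assume that $k=2^h$ with $h\ge1$. We may also assume that $a_1$ is orthogonal to no $b_i$, since this can be checked directly.

Put $P=\lceil2(h+4)/\varepsilon\rceil$. For each $c\in[1,k]$, let $w_c$ consist of $2P$ new distinct letters. We call the letters of $w_c$ and $\bar w_c$ the *letters of colour $c$*. Our aim is to make $w_c$ safe exactly when $a_c$ is orthogonal to some $b_i$.

**Node letters.** There is a letter $x_I$ for each interval $I\subseteq[1,k]$ used below, and we write $\ast$ for $x_{[1,k]}$. There is a letter $v_j$ for each coordinate $j$, and a letter $y_i$ for each vector $b_i$. These are the unbarred node letters.

**Tails and heads.** Halve $[1,k]$ recursively. For each $c$ and each depth $0\le t<h$, let $[l,r]$ be the interval of depth $t$ that contains $c$.

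- If $c$ is in its left half, put $I=[c,r]$ and $z=w_c$.
- If $c$ is in its right half, put $I=[l,c]$ and $z=\bar w_c$.

Add a *tail* and a *head* of depth $t$, namely the reads
$$x_I\;z[1..P+1+t]\qquad\text{and}\qquad z[P+1+t..2P]\;x_{I\setminus\{c\}} .$$

**Links.** Add the read $x_{[c,c]}v_j$ whenever $a_c[j]=1$. Add the read $v_jy_i$ whenever $b_i[j]=1$.

**Remaining reads.** Let $\#,\$,1,2$ be new letters. For every tail, head and link $r$, add the *container* $\ast\,\#\,r\,\$\,\ast$. Finally, add the reads $y_i\ast$ for all $i$, and the two *loops* $\ast1\ast$ and $\ast2\ast$.

The containers allow a reconstruction to omit any tail, head or link from its walk. A longest read is a container, of length $L_0=P+h+5$.

**Lemma 14 (Segment property).** These reads form a skeleton. A segment that ends in an unbarred node letter is a container, a loop, a link, a read $y_i\ast$, or the merge of a tail of depth $t$ with a head of depth $t'\le t$ for the same string $z$. In particular, it starts with an unbarred node letter.

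*Proof.* Suppose that an overlap of length at least two contains a node letter. This letter is an inner letter of one of the two tiles, so that tile is a container or its reverse complement. The overlap then includes the first two or the last two letters of that tile. Such a pair occurs only at the very start, respectively the very end, of a tile. This is impossible in an overlap.

An overlap without node letters joins tiles of the form $x\,z[1..i]$ and $z[j..2P]\,x'$ with $j\le i$. If $x'$ is unbarred, the second tile is a head, so $j\ge P+1$. The first tile is a tail or the reverse complement of a head. In the latter case $i=P-t\le P$ for some $t$, which is impossible. So it is a tail, and $j\le i$ means $t'\le t$. ∎

**Lemma 15 (Search property).** If $a_c$ is orthogonal to $b_i$, then $w_c$ is multi-safe.

*Proof.* Suppose that a tiled circular string contains $y_i\ast$ or its reverse complement, but neither $w_c$ nor $\bar w_c$. Changing strand if necessary, assume that it contains $y_i\ast$. No other tile contains this pair of letters, so it is a segment.

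Follow the segments backwards from $y_i$ to the preceding junction $\ast$. By Lemma 14, the part from $\ast$ to $y_i$ consists of merges, followed by two links $x_{[e,e]}v_j$ and $v_jy_i$.

We claim that $c\in I$ for every junction $x_I$ in this part. This holds for $\ast$. Consider a merge that spells $w_d$ or $\bar w_d$, so that $d\ne c$.

- If it spells $w_d$, it leads from $x_{[d,r]}$ to $x_{[d+1,r']}$. Here $r$ and $r'$ are the right ends of the intervals of depths $t$ and $t'\le t$ that contain $d$. Hence $r'\ge r$, and $c\in[d,r]$ implies $c\in[d+1,r']$.
- If it spells $\bar w_d$, it leads from $x_{[l,d]}$ to $x_{[l',d-1]}$ with $l'\le l$, and the same conclusion holds.

The claim gives $e=c$. The two links then show that $a_c[j]=b_i[j]=1$, a contradiction. ∎

For the converse we need explicit reconstructions. Given $c$, descend through the intervals that contain $c$. In each of them, remove the half without $c$, one element at a time from the outer end. Each removal uses the merge of a tail with its own head. This spells a string $Q_c$ from $\ast$ to $x_{[c,c]}$. It has length $O(kP)$ and contains no letter of colour $c$.

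Suppose that $a_c$ is orthogonal to no $b_i$. For each $i$, choose $j$ with $a_c[j]=b_i[j]=1$, and call $Q_c\,v_j\,y_i\,\ast$ a *route*. The *blocks* are the containers and these $k$ routes. Join the blocks cyclically, replacing each shared $\ast$ by $\ast1\ast2\ast$. This gives a reconstruction $Z_c$. Using $\ast2\ast1\ast$ instead gives a reconstruction $Z'_c$. By our assumption on $a_1$, both $Z_1$ and $Z'_1$ always exist.

**Lemma 16 (Shortness property).** If there is no orthogonal pair, then every safe string has length at most $L_0$.

*Proof.* Let $w$ be safe. Changing strand if necessary, assume that it occurs in $Z_1$.

In $Z_1$, each junction $\ast$ is the middle of a triple $(p,\ast,1)$, $(1,\ast,2)$ or $(2,\ast,p)$ with $p\notin\{1,2\}$. None of these triples, and none of their reverse complements, occurs in $Z'_1$. So no junction $\ast$ is an inner letter of the occurrence of $w$. Hence $w$ lies inside a block or a loop.

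Suppose that $|w|>L_0$. Then $w$ lies inside a route, so it contains neither $\#$ nor $\$$. A route has at most four consecutive letters without a colour, so $w$ has a letter of some colour $d$. In $Z_d$, letters of colour $d$ occur only between the $\#$ and the $\$$ of a container. Thus $Z_d$ contains neither $w$ nor $\bar w$, a contradiction. ∎

*Proof of Theorem 5.* Apply Lemma 13. We get $N=k\log^{O(1)}k$ and $L=(P+h+4)\Lambda=O(\log^2N)$. Each colour has $O(h^2)$ overlaps without node letters, so the overlap graph has $O(N)$ arcs.

If there is an orthogonal pair, Lemma 15 gives a multi-safe string of length $2P\Lambda\ge(2-\varepsilon)L$. Otherwise, by Lemma 16 and (2), every safe string is shorter than
$$\ell=(P+h+7)\Lambda\le(1+\varepsilon)L .$$
An algorithm as in part 1 would therefore find orthogonal pairs in $O(k^{2-\varepsilon/2})$ time for every $\gamma$, contradicting SETH.

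For part 2, we bound the output when there is no orthogonal pair. The string $\psi(Z_1)$ consists of copies of $\psi(Q_1)$ and of other material with total length $O(N)$ per period. It therefore has $O(N\ell)$ distinct substrings of length $\ell$. Each output string, or its reverse complement, is a prefix of one of them. Two distinct maximal strings cannot be prefixes of the same string. Hence $o=O(N\ell^2)=\tilde O(N)$.

Now run the supposed enumeration algorithm for the time it would need on an output of this size. If it does not finish, there is an orthogonal pair. If it does, the length of its longest string gives the answer. ∎

### 4.3 One strand and no contained reads

On one strand, each string provides only one channel. We compensate by using overlapping substrings of one long string.

Let $D$ be a simple directed graph with $\mu$ arcs and no isolated nodes. Let $(s_1,t_1),\dots,(s_k,t_k)$ be pairs of its nodes. By attaching new nodes, we may assume that these $2k$ nodes are distinct and that no arc leaves any $t_c$. We want to know, for each $c$, whether $s_c$ reaches $t_c$.

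The node letters are the nodes of $D$ and new letters $s,t,u_0,\dots,u_k$. Put $J=2k+4$, and take further distinct letters forming the string
$$W=p_1\cdots p_k\;g_1\cdots g_J\;q_1\cdots q_k .$$
Let $w_c$ be its substring from $p_c$ to $q_c$. For $1\le i\le k+1$ and $0\le j\le k$, define *tails* and *heads* of *level* $\ell$ by
$$T(x,i,\ell)=x\,p_i\cdots p_k\,g_1\cdots g_\ell,\qquad H(\ell,j,y)=g_\ell\cdots g_J\,q_1\cdots q_j\,y .$$
A tail overlaps a head exactly when the level of the head is at most that of the tail. Their merge contains $w_c$ exactly when $i\le c\le j$.

Put $\ell_c=k+2-c$ and $\ell'_c=2k+3-c$. For $0\le c\le k$, both decrease with $c$, and $1<\ell_c<\ell'_{c'}<J$ for all $c,c'$. The reads are:

- $T(s,c+1,\ell_c)$, $H(\ell_c,k,u_c)$, $T(u_c,1,\ell'_c)$ and $H(\ell'_c,c,t)$, for $0\le c\le k$;
- $T(t_c,c+1,\ell_{c-1})$ and $H(\ell'_c,c-1,s_c)$, for $1\le c\le k$;
- the *entry* $T(t,k+1,J)$ and the *exit* $H(1,0,s)$;
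- $xy$ for each arc $(x,y)$ of $D$, $tx$ for each node letter $x\ne t$, and $xs$ for each node letter $x\ne s$;
- two *loops* $xx'x$ and $xx''x$ for each node letter $x$, with new letters $x'$ and $x''$.

No node letter is an inner letter of a read, so this is a skeleton. No two tails share $(x,i)$ and no two heads share $(j,y)$, so no read is contained. The segments are the two-letter reads, the loops, and the merges of a tail with a head.

**Lemma 17 (Reachability property).** If $s_e$ does not reach $t_e$ in $D$, then $w_e$ is multi-safe. Otherwise $w_e$ is not safe.

*Proof.* Suppose that $s_e$ does not reach $t_e$. Let $S$ consist of $s$, the $u_c$ with $c\ge e$, the $t_c$ with $c\ne e$, and all nodes of $D$ reachable from $s_e$. Then $t,t_e\notin S$.

We show that a segment that starts in $S$ and avoids $w_e$ also ends in $S$. This is clear for two-letter reads, for loops, and for merges with the exit. Three kinds of merges remain.

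- The tail is $T(s,c+1,\ell_c)$. The head is then $H(\ell_{c'},k,u_{c'})$ with $c'\ge c$. Avoiding $w_e$ needs $c\ge e$, so $u_{c'}\in S$.
- The tail is $T(t_c,c+1,\ell_{c-1})$ with $c\ne e$. The head is then $H(\ell_{c'},k,u_{c'})$ with $c'\ge c-1$. Avoiding $w_e$ needs $c\ge e$, and hence $c-1\ge e$. So $u_{c'}\in S$.
- The tail is $T(u_c,1,\ell'_c)$ with $c\ge e$. Avoiding $w_e$ needs a head with $j<e$, so its level is some $\ell'_{c'}$ with $c'\ge c\ge e$. The only such head is $H(\ell'_e,e-1,s_e)$, and $s_e\in S$.

A tiled circular string containing the read $ts$ must return from $s$ to $t$. It therefore contains $w_e$, so $w_e$ is multi-safe.

Now suppose that $s_e$ reaches $t_e$. Merging tails and heads of equal level gives a route
$$s\to u_e\to s_e\rightsquigarrow t_e\to u_{e-1}\to t$$
that avoids $w_e$, where the middle part follows a path of $D$.

Every read lies in a segment that avoids $w_e$: merge a tail with the exit, and a head with the entry. A segment from $x$ to $y$ lies on the closed route $s\rightsquigarrow t\to x\to y\to s$. Concatenating these closed routes gives a reconstruction without $w_e$. ∎

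**Lemma 18 (Output size).** This instance has a reconstruction. After encoding, its maximal safe strings have total length $O((\mu+k^2)\Lambda^2)$, and so do its maximal multi-safe strings.

*Proof of Theorem 6.* Take $k\le\sqrt\mu$ and apply Lemma 13. By Lemma 18, we have $N+o=\tilde O(\mu)$. The overlap graph has $O(N)$ arcs and no read is contained. From the output, we find all safe, or multi-safe, strings $\psi(w_c)$ by multiple pattern matching in $O(N+o)$ time. By Lemma 17, an algorithm as in the theorem thus answers $\sqrt\mu$ reachability queries in $\tilde O(\mu^{3/2-\varepsilon})$ time, where we may assume $\varepsilon<1/2$.

To detect a cycle of length $q$, use colour coding [2]. Assign the nodes randomly to layers $0,\dots,q-1$, and keep only the arcs from each layer to the next, modulo $q$. Redirect the arcs entering layer $0$ to a new copy of that layer. A node of layer $0$ can reach its copy only along a cycle of length $q$. A fixed such cycle survives with probability at least $q^{-q}$.

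The $O(\mu)$ resulting queries form $O(\sqrt\mu)$ batches. For every fixed $q$, the total time is $\tilde O(\mu^{2-\varepsilon})$, contradicting the Cycle Hypothesis. ∎

## 5 Linear-time identification of safe strings containing a read

In this section there is one strand, there are at least two reads, and no read is contained. The *string graph* [11] consists of the overlaps whose merge has no third occurrence of a read.

All occurrences are now maximal. By Lemma 8, the occurrences in a tiled circular string form a closed walk of the string graph. Conversely, the string spelled by such a walk has no further occurrences, since one would lie inside the merge of two consecutive reads. So reconstructions correspond to closed node-covering walks. By our standing assumption, the string graph is strongly connected and is not a cycle.

We use the following result.

**Theorem 19 (Omnitigs [7]).** Let a strongly connected graph that is not a cycle have $m$ arcs. In $O(m)$ time one can compute an $O(m)$-size representation of the maximal walks that are subwalks of every closed arc-covering walk. Each of them can be listed in time linear in its length.

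*Proof of Theorem 7.* The merge of an arc $(r,r')$ is $r$ followed by a *right extension*. It is also $r'$ preceded by a *left extension*. No right extension of $r$ is a prefix of another, since otherwise a merge would contain a third occurrence or a read would be contained. The symmetric statement holds for left extensions.

At each read $r$, attach the compacted trie of its right extensions, directed away from $r$. Also attach the compacted trie of its reversed left extensions, directed towards $r$. Identify the two leaves that belong to the same arc. The resulting graph $\Gamma$ has $O(m)$ arcs. It is built in $O(N+m)$ time from suffix arrays with longest-common-prefix queries and radix sorting.

Call a walk of $\Gamma$ *forced* if it is a subwalk of every closed walk through all read nodes.

Let $w$ contain a read and occur in a reconstruction. The read occurrences in $w$ form a walk of the string graph. The rest of $w$ consists of a proper suffix of a left extension and a proper prefix of a right extension. These determine two trie paths, each running up to and including the arc in which the string ends. Altogether we get a walk $W$ of $\Gamma$. A tiled string contains $w$ exactly when its closed walk contains $W$. Hence $w$ is safe if and only if $W$ is forced. Conversely, every forced walk through a read node spells a safe string.

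An arc is forced exactly when it separates some read node from a fixed read node, in one of the two directions. Two dominator trees [19] of the subdivided graph find these arcs in linear time. Obtain $\Gamma'$ by subdividing every other arc with a new node that has two self-loops.

We claim that a walk $W$ of forced arcs is forced in $\Gamma$ if and only if it is an omnitig of $\Gamma'$. This adapts the node-covering characterisation of [15]. One direction holds because every closed arc-covering walk of $\Gamma'$ projects to a closed walk through all read nodes.

For the other direction, let $C$ be a closed walk through all read nodes that avoids $W$. It uses every arc of $W$. Each arc outside $C$ lies on a walk that starts and ends on $C$ and uses no arc of $C$. Alternate these walks with pieces of $C$ until all arcs are covered, and then insert the self-loops. An occurrence of $W$ would lie inside a piece of $C$, so there is none. This proves the claim.

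No omnitig of $\Gamma'$ has a new node as an inner node. Indeed, traversing the two self-loops always in one order, or always in the other, gives covering walks with no common transition at that node.

Apply Theorem 19 to $\Gamma'$. From each maximal omnitig, remove the first and the last arc if they touch a new node. What remains is forced, and every forced walk with at least one arc lies in such a remainder. The required family consists of the reads and the strings spelled by the remainders that contain a read node.

Finally, consider an occurrence of a string of length at least $2L$ in a tiled string. A read covering its $L$-th position lies inside it, so the string contains a read. ∎

## 6 Conclusions and future work

We moved the safe and complete framework from walks of a graph to strings tiled by reads. Verification remains near-linear when $L\le\sqrt N$ (Theorem 3). Enumeration in that range takes time quadratic in the input and output (Theorem 4), and under SETH this is optimal in the double-stranded model (Theorem 5). So the linear-time results for omnitigs do not extend to the full information in a read set.

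Two gaps remain. On one strand, our exponents are $3/2$ and $2$, and we do not know the correct one. Also, the hard strings in both reductions are shorter than $2L$. Theorem 7 shows that this is unavoidable for one strand without contained reads. It is open whether the safe strings of length at least $2L$ can be found in near-linear time when both strands and contained reads are present.

## A Omitted proofs

*Proof of Lemma 8.* No maximal occurrence lies inside another, so their starts and ends have the same order. Let one of them end at $e$. Window $e+1$ lies in a later maximal occurrence, so the next maximal occurrence starts at or before $e+1-\tau$. The maximal occurrences are periodic, and so they form a closed walk of the overlap graph.

Conversely, consider the string spelled by a closed walk, and a window $e$. Take the first tile of the walk that ends at or after $e$. Its predecessor ends before $e$ and shares at least $\tau$ positions with it. So this tile covers the window. ∎

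*Proof of Lemma 13.* Split every letter $x$ into two *halves* $x^-$ and $x^+$. Give the halves of unbarred letters distinct codewords of the form $\mathtt{AC}\,y\,\mathtt{CT}$, where $y\in\{\mathtt C,\mathtt G\}^{\lambda-4}$ and $\lambda=O(\log\sigma)$. Put $\Lambda=2\lambda$, and let $\psi(x)$ be the concatenation of the two codewords of $x$.

In the double-stranded model, let $\psi(\bar x)$ be the reverse complement of $\psi(x)$. Its codewords start with $\mathtt{AG}$, so all codewords are distinct. The letter $\mathtt A$ occurs exactly at the start of each codeword. Hence all overlaps and all occurrences of encoded strings are aligned with codewords.

Define the reads as in (2). Call the tiles $\psi(x)$ for node letters $x$ *connectors*. The connector of $x$ is preceded exactly by the tiles ending in $x^-$, and followed exactly by those starting with $x^+$.

Now take an overlap of two other tiles, and complete its end halves to whole letters. We obtain a suffix of the first skeleton tile that is a prefix of the second. It is proper in both, because a tile starts with a half $x^+$, or ends with a half $x^-$, only if $x$ is a node letter. It is not a single node letter $x$, because there the first tile retains only $x^-$ and the second only $x^+$. So it is an overlap of the skeleton without node letters. Conversely, every such overlap survives the encoding. This proves (3).

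It follows that the closed walks of the DNA overlap graph are those of the skeleton, with a connector inserted at each junction. By Lemma 8, the tiled DNA strings are exactly the strings $\psi(Z)$ with $Z$ tiled. An encoded read, or a string $\psi(w)$, occurs in $\psi(Z)$ exactly when its original occurs in $Z$. Every node letter in use occurs in a tile, so the connectors add no requirement. This proves (1).

For (4), containment between two encoded reads gives containment between their originals. A connector lies inside another read only if its node letter is an inner letter there, and no read is shorter than a connector. ∎

*Proof of Lemma 18.* Use the route $s\to u_0\to t$ in the last paragraph of the proof of Lemma 17, and leave out the loops. This gives a tiled circular string that contains all other reads and uses $O(k)$ distinct merges.

Replace each node letter $x$ by $xx'xx''x$ to get a reconstruction $Z$. Replace it by $xx''xx'x$ to get a reconstruction $Z'$. No triple with a node letter in the middle occurs in both. So a safe string of the skeleton lies inside a segment of $Z$.

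Consequently, every safe DNA string lies inside some $\psi(a\,X\,b)$, where $X$ is a segment of $Z$ and $a,b$ are the letters next to it. If $X$ is not a loop, then it determines $a$ and $b$. If $X$ is a loop, then the triple is determined by which of the two loops it is and by the adjacent segment that is not a loop. There are thus $O(\mu+k)$ triples $(a,X,b)$, and $X$ is a merge in $O(k)$ of them.

Two distinct maximal strings cannot start, or end, at the same position of a given string. We count in two cases.

- If $X$ is not a merge, then $\psi(aXb)$ holds $O(\Lambda)$ maximal strings, each of length $O(\Lambda)$.
- If $X$ is a merge, then a maximal string in $\psi(aXb)$ lies inside $\psi(W)$, or starts in the first $2\Lambda$ positions, or ends in the last $2\Lambda$ positions. Over all merges, this gives $O(k\Lambda)$ strings, each of length $O(k\Lambda)$.

The total length is $O((\mu+k^2)\Lambda^2)$. The same count applies to the maximal multi-safe strings, since they are safe and none is a substring of another. ∎
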